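\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Si}{\Sigma}
\newcommand{\defi}{\equiv}
\newcommand{\Urm}{\mathrm{U}}

\theoremstyle{plain}
\newtheorem{df}{Definition}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[df]{Remark}

\title{A short proof that a connection over a poset\\ determines its bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why does a connection over a poset determine the principal bundle on which
it lives? Roberts and Ruzzi proved that any connection agrees, on the
inflating $1$--simplices, with exactly one $1$--cocycle. We derive their
theorem from a single equation, the cocycle identity on the cone over a
$1$--simplex. This equation gives uniqueness, and it solves the problem
below each element of the poset. By uniqueness, the local solutions are
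restrictions of a global one. We then find the exact condition for
nonflat connections to exist, and we include the reduction of a connection
to its holonomy group.
\end{abstract}

\section{Introduction}

Algebraic quantum field theory sees spacetime through a family of regions
ordered by inclusion. With a view to gauge theories in this setting,
Roberts and Ruzzi \cite{RR} proposed a theory of connections whose base is
a partially ordered set (\emph{poset}). In it a principal bundle is a
$1$--cocycle with values in a group. A connection is a $1$--cochain which
respects reversal, and which has to satisfy the cocycle identity only on
the \emph{inflating} simplices, those whose vertices increase. No bundle
appears in this definition. The main result of their analysis
\cite[Theorem 4.8]{RR} supplies one: there is a unique $1$--cocycle
agreeing with the connection on the inflating
$1$--simplices.\footnote{Numbered references to \cite{RR,RRV} are to the
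arXiv versions.} This is the theorem for which we give a simpler
proof.\smallskip

The original proof builds a \v Cech cocycle on a covering of the poset,
establishes three of its properties, and converts it into a simplicial
cocycle by two further computations. The simplest earlier argument known to
us is due to Roberts, Ruzzi and Vasselli \cite[Section 4.2]{RRV}. Starting
from data on the nerve of the poset, they write down the cocycle and verify
its identity by showing that supports can be enlarged. They then prove
uniqueness separately, using a $2$--simplex with a reversed edge. Their
formula for the cocycle is already in \cite{RR} and is used in later work,
for instance \cite{Vas}. It is necessarily ours as well.\smallskip

Our observation is that the formula need not be verified. If uniqueness is
proved first, and is proved also on the set of elements below a given one,
then it implies existence. The two tools involved are classical. One is the
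cone contracting a poset with a greatest element (see \cite[\S 1]{Qui}),
which plays the part of the radial gauge in differential geometry. The
other is the principle, familiar from sheaf theory, that local solutions
fit together when they are unique. Only their use to shorten this proof is
claimed here.\smallskip

We first recall the definitions. We then prove the theorem, using no result
from the literature, and compare the proof with the earlier ones. Finally
we treat the other two theorems of \cite{RR}, on nonflat connections and on
holonomy.

\section{Simplices and cocycles of a poset}
\label{A}
This section fixes the notation, which follows \cite{RR,RRV}. Throughout,
$K$ is a poset and $G$ is a group with identity $e$.

\paragraph{Simplices :} An \emph{$n$--simplex} of $K$ is an order
preserving map $d$ from the nonempty subsets of $\{0,\ldots,n\}$ to $K$.
The $n$--simplices form the set $\Si_n(K)$. The \emph{vertices} of $d$ are
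the elements $d(\{i\})$, and its \emph{support} is
$|d|\defi d(\{0,\ldots,n\})$. The \emph{face} $\partial_id$ is obtained by
restricting $d$ to the subsets not containing $i$ and renumbering.

A $1$--simplex $b$ thus consists of a starting point $\partial_1b$, an
endpoint $\partial_0b$ and a common upper bound $|b|$ of the two. Its
\emph{reverse} $\overline b$ has the same support, with the vertices
exchanged. We call $b$ \emph{inflating} if $\partial_1b\leq\partial_0b$,
whatever its support, and we call a $2$--simplex inflating if its three
faces are. For $a\leq o$, the symbol $(o,a)$ denotes the inflating
$1$--simplex from $a$ to $o$ with support $o$.

For $o\in K$ we set $K_o\defi\{a\in K \mid a\leq o\}$. Any simplex $d$ of
$K$ is a simplex of $K_{|d|}$.

\paragraph{Cocycles :} A \emph{$1$--cochain} is a function
$v:\Si_1(K)\to G$. It is a \emph{$1$--cocycle} if the \emph{cocycle
identity}
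\begin{equation}
\label{A:1}
 v(\partial_0c)\,v(\partial_2c)=v(\partial_1c)
\end{equation}
holds for all $c\in\Si_2(K)$. It is a \emph{$1$--coboundary} if
$v(b)=f(\partial_0b)^{-1}f(\partial_1b)$ for some $f:K\to G$. Coboundaries
are cocycles: on a $2$--simplex with vertices $a_0,a_1,a_2$, equation
(\ref{A:1}) reads
$f(a_2)^{-1}f(a_1)\,f(a_1)^{-1}f(a_0)=f(a_2)^{-1}f(a_0)$.

\section{Connections}
\label{B}
We now come to connections. The main theorem is proved in the first
subsection, and the other two are not needed for it.

\begin{df}[\cite{RR}]
\label{B:1}
A \textbf{connection} is a $1$--cochain $u$ such that
\begin{itemize}
\item[(i)] $u(\overline b)=u(b)^{-1}$ for every $1$--simplex $b$;
\item[(ii)] $u$ satisfies the cocycle identity on every inflating
$2$--simplex.
\end{itemize}
It is \textbf{flat} if its curvature
$u(\partial_0c)\,u(\partial_2c)\,u(\partial_1c)^{-1}$ equals $e$ for all
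$c\in\Si_2(K)$, that is, if $u$ is a $1$--cocycle.
\end{df}

\subsection{The induced cocycle}
\label{Ba}

\begin{teo}[Roberts--Ruzzi]
\label{Ba:1}
Let $u$ be a connection. There is one, and only one, $1$--cocycle $z$ of
$K$ which agrees with $u$ on all inflating $1$--simplices.
\end{teo}

\begin{proof}
Given $b\in\Si_1(K_o)$, the \emph{cone} over $b$ with apex $o$ is the
$2$--simplex $c$ with $c(S)\defi b(S)$ if $2\notin S$, and $c(S)\defi o$ if
$2\in S$. Its faces are
\[
 \partial_0c=(o,\partial_0b),\qquad \partial_1c=(o,\partial_1b),\qquad
 \partial_2c=b,
\]
so it is inflating when $b$ is. For a $1$--cochain $v$, the cocycle
identity on this cone says precisely that
\begin{equation}
\label{Ba:2}
 v(b)=v_o(b),\qquad\mbox{where}\quad
 v_o(b)\defi v(o,\partial_0b)^{-1}\,v(o,\partial_1b).
\end{equation}
Put $z(b)\defi u_{|b|}(b)$ for $b\in\Si_1(K)$. Let $L$ be either $K$ or one
of the sets $K_o$. By a \emph{solution on $L$} we mean a $1$--cocycle of
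$L$ agreeing with $u$ on the inflating $1$--simplices of $L$.

\emph{Uniqueness.} Let $y$ be a solution on $L$ and let $b\in\Si_1(L)$. The
cone over $b$ with apex $|b|$ lies in $L$, and the $1$--simplices
$(|b|,\partial_ib)$ are inflating. Hence
\[
 y(b)=y_{|b|}(b)=u_{|b|}(b)=z(b).
\]

\emph{Existence.} By its definition $u_o$ is a coboundary of $K_o$. By (ii)
and (\ref{Ba:2}) it agrees with $u$ on the inflating $1$--simplices of
$K_o$. So $u_o$ is a solution on $K_o$, and by uniqueness it is the
restriction of $z$. Since every simplex of $K$ lies in some $K_o$, it
follows that $z$ is a solution on $K$.
\end{proof}

One says that $u$ \emph{induces} $z$, and writes $\Urm^1(K,z)$ for the set
of connections inducing $z$. The next facts precede the theorem in
\cite{RR}. They were not used above, and can be read off from (\ref{Ba:2}).

\begin{cor}
\label{Ba:3}
(a) Every $1$--cocycle is a connection.\\
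(b) If $u$ is a connection and $b$ is an inflating $1$--simplex, then
$u(b)$ does not depend on the support of $b$, and $u(b)=e$ if
$\partial_0b=\partial_1b$.
\end{cor}

\begin{proof}
Let $o\defi|b|$. (a) A $1$--cocycle $y$ satisfies (ii), and
$y(\overline b)=y_o(\overline b)=y_o(b)^{-1}=y(b)^{-1}$.
(b) The inflating $1$--simplices $b$ and
$b'\defi(\partial_0b,\partial_1b)$ lie in $K_o$ and have the same vertices.
So $u(b)=u_o(b)=u_o(b')=u(b')$, and $u_o(b)=e$ if the vertices coincide.
\end{proof}

\begin{oss}
\label{Ba:4}
Let us say exactly what has been saved. Apart from the cancellation showing
that a coboundary is a cocycle, a proof of Theorem \ref{Ba:1} along the
lines of \cite{RRV} has three separate steps.

\emph{First}, one shows that $u_{|b|}(b)=u_o(b)$ for $o\geq|b|$, by
composing along the chains $\partial_ib\leq|b|\leq o$, and substitutes this
into the cocycle identity. The same computation of independence of the
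support opens the proof in \cite{RR}. Here it is never carried out, since
its conclusion is an instance of uniqueness.

\emph{Secondly}, one checks that $z=u$ on the inflating $1$--simplices.
These include simplices with $|b|\neq\partial_0b$, which lie outside the
nerve. Here this comes, together with the cocycle identity, from the
equality $z=u_o$ on $K_o$.

\emph{Thirdly}, one proves uniqueness with a $2$--simplex of another kind,
having the reverse of $(|b|,\partial_0b)$ as a face. This needs the
relation $y(\overline b)=y(b)^{-1}$, which is part of the definition of a
flat connection in \cite{RRV} but has to be proved for a $1$--cocycle. Here
the cone is the only $2$--simplex constructed, and no simplex is reversed.
\end{oss}

\begin{oss}
\label{Ba:5}
The proof uses neither condition (i) nor any connectedness of $K$. It
applies word for word when $u(b)$ is a bijection from a fibre over
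$\partial_1b$ to a fibre over $\partial_0b$. It also applies when the
inflating simplices are replaced by those of the nerve, that is, by the
$1$--simplices $(o,a)$ and the cones over them. With these two changes it
yields the existence and uniqueness of the flat connection of a net bundle,
which is the form the result takes in \cite{RRV}.
\end{oss}

\subsection{Nonflat connections}
\label{Bb}
We next list the connections inducing a given cocycle. As in \cite{RR}, the
idea is to alter the cocycle away from the inflating $1$--simplices and
their reverses. Let $N$ be the set of $1$--simplices whose two vertices are
incomparable. Reversal is an involution of $N$ without fixed points. Choose
$N_+\subseteq N$ containing exactly one element of each pair
$\{b,\overline b\}$.

\begin{teo}
\label{Bb:1}
For any $1$--cocycle $z$, restriction to $N_+$ is a bijection from
$\Urm^1(K,z)$ onto the set of all functions $N_+\to G$, and $z$ is the only
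flat element of $\Urm^1(K,z)$. Hence $\Urm^1(K,z)$ contains a nonflat
connection if, and only if, $G$ is nontrivial and $K$ has two incomparable
elements with a common upper bound.
\end{teo}

\begin{proof}
By Corollary \ref{Ba:3}(a), $z$ belongs to $\Urm^1(K,z)$. By uniqueness in
Theorem \ref{Ba:1}, no other element is flat. If $b\notin N$, then $b$ or
$\overline b$ is inflating. So, by (i), any $u\in\Urm^1(K,z)$ equals $z$
outside $N$ and is determined by its values on $N_+$. Conversely, given
$g:N_+\to G$, put $u\defi z$ outside $N$, and put $u(b)\defi g(b)$ and
$u(\overline b)\defi g(b)^{-1}$ for $b\in N_+$. Then (i) holds. As no
inflating $1$--simplex lies in $N$, condition (ii) holds too and $u$
induces $z$. Finally, there is more than one function $N_+\to G$ exactly
when $G$ is nontrivial and $N$ is nonempty.
\end{proof}

\begin{oss}
In \cite[Theorem 4.17]{RR} the poset is assumed to be pathwise connected
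and not ``totally directed''. The discussion there suggests the reading
``not totally ordered'', which for directed posets is equivalent to the
condition above. In general it is too weak. The poset formed by two
incomparable elements and a common lower bound is pathwise connected and
not totally ordered, but $N$ is empty and all its connections are flat.
\end{oss}

\subsection{Reduction to the holonomy group}
\label{Bc}
For completeness we include the analogue of the Ambrose--Singer theorem
given in \cite[Theorem 4.19]{RR}. The change of gauge is the one used
there. We only shorten the check that it produces a connection.

A \emph{path} $p=b_n*\cdots*b_1$ from $\partial_1p\defi\partial_1b_1$ to
$\partial_0p\defi\partial_0b_n$ is a sequence of $1$--simplices with
$\partial_0b_i=\partial_1b_{i+1}$. It is a \emph{loop} if
$\partial_0p=\partial_1p$, and its reverse is
$\overline p\defi\overline b_1*\cdots*\overline b_n$. A $1$--cochain is
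extended to paths by $v(p)\defi v(b_n)\cdots v(b_1)$. For a connection $u$
we have $u(\overline p)=u(p)^{-1}$, so the values of $u$ on the loops at
$a_0\in K$ form a subgroup $H_u(a_0)$ of $G$, the \emph{holonomy group}.

\begin{teo}[Roberts--Ruzzi]
\label{Bc:1}
Suppose that any two elements of $K$ are joined by a path. Given a
connection $u$ and $a_0\in K$, there is a connection $u_1$ with values in
$H_u(a_0)$ which is equivalent to $u$, in the sense that for some
$f:K\to G$ and all paths $p$,
\begin{equation}
\label{Bc:2}
 u_1(p)=f(\partial_0p)^{-1}\,u(p)\,f(\partial_1p).
\end{equation}
\end{teo}

\begin{proof}
Choose a path $p_a$ from $a_0$ to each $a\in K$ and put $f(a)\defi u(p_a)$.
Define $u_1$ on $1$--simplices by (\ref{Bc:2}). The formula then holds for
all paths, by cancellation, and
$u_1(b)=u(\overline{p_{\partial_0b}}*b*p_{\partial_1b})\in H_u(a_0)$.
Conditions (i) and (ii) together say that a $1$--cochain takes the value
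$e$ on the loops $\overline b*b$, and on the loops
$\overline{\partial_1c}*\partial_0c*\partial_2c$ with $c$ inflating. They
pass from $u$ to $u_1$, because on a loop (\ref{Bc:2}) is a conjugation.
\end{proof}

\section{Conclusions and outlook}
Below any element of a poset, the inflating part of a connection extends to
a coboundary, and to no other cocycle. We have seen that both facts are the
cocycle identity on a cone, and that the theorem of Roberts and Ruzzi needs
nothing more. The argument is special to degree one, where the cone
expresses the value of a cocycle on any simplex through its values on the
nerve. In higher degrees the lateral faces of a cone need not belong to the
nerve, and the natural comparison is between cohomology classes. For
Abelian coefficients it is provided by Kan's theorem that a simplicial set
$X$ is weakly equivalent to $\mathrm{Ex}\,X$ \cite{Kan}, since $\Si_*(K)$ is
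$\mathrm{Ex}$ of the nerve of $K$. It would be useful to have an equally
short direct argument for the non-Abelian $2$--cocycles of \cite{RR,Vas}.

\begin{thebibliography}{9}

\bibitem{Kan} D.~M.~Kan, \emph{On c.s.s.\ complexes},
Amer.\ J.\ Math.\ \textbf{79} (1957), 449--476.

\bibitem{Qui} D.~Quillen, \emph{Higher algebraic K-theory: I},
Lecture Notes in Math.\ \textbf{341}, Springer, 1973, 85--147.

\bibitem{RR} J.~E.~Roberts and G.~Ruzzi, \emph{A cohomological description
of connections and curvature over posets}, Theory Appl.\ Categ.\
\textbf{16} (2006), no.~30, 855--895; arXiv:math/0604173.

\bibitem{RRV} J.~E.~Roberts, G.~Ruzzi and E.~Vasselli, \emph{A theory of
bundles over posets}, Adv.\ Math.\ \textbf{220} (2009), 125--153;
arXiv:0707.0240.

\bibitem{Vas} E.~Vasselli, \emph{Gerbes over posets and twisted
$C^*$-dynamical systems}, J.\ Noncommut.\ Geom.\ \textbf{13} (2019), no.~3;
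arXiv:1708.02110.

\end{thebibliography}

\end{document}
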